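\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\bt}{{\bf t}}
\newcommand{\ff}{{\bf f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zo}{Z_{\rm odd}}
\newcommand{\vt}{v_{\rm top}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
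\title[Virasoro-like constraints in all genera]{The Virasoro-like Constraints in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Virasoro-like operators of a Frobenius manifold are known to give constraints in genus zero.
For every semisimple Frobenius manifold we construct a partition function that satisfies a maximal
system of these constraints exactly, in all genera. It is unique, and it is given by an explicit
finite-dimensional formal integral. Its genus one part is the logarithm of the isomonodromic
tau-function, and its higher genus parts are differential polynomials, for which we give a closed formula.
Without assuming semisimplicity, we also show that the Virasoro constraints of Gromov--Witten theory
imply the $L_{m,2k}$-constraints in all genera less than~$k$, and that a complete system of quadratic
genus zero constraints, together with the string equation, implies the WDVV equations.
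\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a calibrated Frobenius manifold~$M$ of dimension~$l$ \cite{Du1,DZ2}, with flat coordinates
$v^1,\dots,v^l$, unit $e=\p/\p v^1$, metric~$\eta$ and spectrum $(\mu,R)$, where $R=R_1+R_2+\cdots$.
We collect the shifted times into vectors $q_k=(t^{\alpha,k}-\delta^{\alpha,1}\delta^{k,1})_{\alpha=1}^l$,
$k\ge0$, and put
\[
\ff(z)=\sum_{k\ge0}q_k z^k+\e^2\sum_{k\ge0}(-z)^{-k-1}\,\eta^{-1}\frac{\p}{\p q_k}.
\]
An operator $A$ on $\CC^l$-valued Laurent series in~$z$ defines a differential operator
\[
\widehat A=\frac1{2\e^2}:{\rm Res}\;\eta\bigl(\ff(-z),A\ff(z)\bigr)\,dz:\,,
\]
where Res takes the coefficient of $z^{-1}$ and the colons move all derivatives to the right. Let
\beq\label{Lambda}
\Lambda=z\Bigl(z\p_z+\mu+\frac12+\sum_{s\ge1}R_sz^{-s}\Bigr),\qquad
A_m(\nu)=z^{-1}(\Lambda+\nu z)^{m+1},\quad m\ge-1.
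\eeq
In this notation the modes of the regularized stress tensor of Dubrovin and Zhang~\cite{DZ2} are
(see Lemma~\ref{lem-form})
\beq\label{Lnu}
L_m(\nu)=\widehat{A_m(\nu)}+\frac{\delta_{m,0}}4\,{\rm tr}\Bigl(\frac14-\mu^2\Bigr)
=\sum_{k=0}^{[(m+1)/2]}L_{m,2k}\,\nu^{2k}.
\eeq

The coefficients $L_{m,2k}$ are the {\it Virasoro-like operators} of Liu, Yang, Zhang and Zhou~\cite{LYZZ}.
It is proved there that, together with the identity, they span a Lie algebra ${\rm Vira}_{\rm like}$.
This algebra contains the Virasoro operators $L_m=L_{m,0}$ and the operators $L_{2k-1,2k}$ of Faber and
Pandharipande~\cite{FP}. It also contains a second Virasoro algebra: if we set
\[
\cL_m(\nu)=L_m(\nu)-\delta_{m,0}\,\frac{l\nu^2}4,
\]
then the operators $\cL_m(1/2)$ obey the Virasoro commutation relations. Moreover, by
\cite[Theorem~2]{LYZZ}, which extends results of \cite{DZ1,EHX,LT}, the genus zero free energy $\F_0$ satisfies
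\beq\label{genus0}
e^{-\F_0/\e^2}L_{m,2k}\,e^{\F_0/\e^2}={\rm O}(1),\qquad \e\to0 .
\eeq

For $k=0$ and semisimple~$M$, the relations \eqref{genus0} are the leading terms of the exact equations
$L_mZ=0$, which determine the partition function of~$M$ \cite{DZ2,Gi}. The remaining operators have been used to
deform this partition function \cite{FP,LRYZ,LYZZ}. We ask instead which of the relations~\eqref{genus0}
can be made exact, and what they determine. They cannot all be made exact, because $[L_{1,2},L_{-1}]=-l/2$.
We will see that it is enough to give up the single series~$L_{m,2}$, provided that the Virasoro algebra
is replaced by the second one. The resulting system can be solved in closed form.

Let us introduce the ingredients of the solution; details are in Section~\ref{section2}. Denote by
$\theta_{\alpha,j}$ the calibration and by $\Omega_{\alpha,a;\beta,b}$ the genus zero two-point functions, and put
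\beq\label{WQ}
W_v(q)=\sum_{a,b\ge0}\Omega_{\alpha,a;\beta,b}(v)\,q_a^\alpha q_b^\beta,\qquad
Q_k=\sum_{j\ge0}q_{k+j}^\alpha\,\nabla\theta_{\alpha,j}(v),
\eeq
with summation over repeated Greek indices. The topological solution $\vt(\bt)$ of the Principal Hierarchy
is the solution of $Q_0=0$, and $\F_0=\frac12W_{\vt}(q)$.
Suppose that $M$ is semisimple, and work on a small ball where the canonical coordinates $u_1,\dots,u_l$ are distinct.
Let $T_0$ be the matrix whose columns are the normalized idempotents, let $\Gamma(z)=1+\Gamma_1z+\Gamma_2z^2+\cdots$
be the $R$-matrix of Dubrovin and Givental, and let $\tau_I$ be the isomonodromic tau-function. For $p\in\CC^l$ define
\[
y_0=T_0^{-1}Q_0,\qquad y_1=T_0^{-1}Q_1-\Gamma_1y_0,\qquad
\Psi=\frac12W_v(q)+p\cdot y_0+\frac12\,p\cdot\Gamma_1p,
\]
and define a polynomial of degree~$l$ by
\[
H(w)=\exp\Bigl(\frac{\e^2}2\sum_{i,j}(\Gamma_2^T\Gamma_1-\Gamma_3^T)_{ij}\frac{\p^2}{\p w_i\p w_j}\Bigr)\,w_1\cdots w_l .
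\]
Our basic object is the following form of top degree on $M\times\CC^l$:
\beq\label{Theta}
\Theta=\tau_I(v)\,e^{\Psi/\e^2}\,H(y_1-\Gamma_2^Tp)\;du_1\cdots du_l\,dp_1\cdots dp_l .
\eeq
The phase $\Psi$ has a nondegenerate critical point at $(v,p)=(\vt(\bt),0)$. We write $\int$ for the normalized
formal expansion of an integral at this point, which is defined in Section~\ref{section3}.

Following \cite{DZ2}, we look for partition functions $\exp\sum_{g\ge0}\e^{2g-2}\F_g$ in which $\F_0$ is the genus zero
free energy of~$M$, and each $\F_g$, $g\ge1$, is a function of $\vt$ and of finitely many of its derivatives
in $x=t^{1,0}$. Let us call them {\it admissible}.

\begin{theorem}\label{thm1}
Let $M$ be semisimple. Then
\[
\Zo:=\int\Theta
\]
is an admissible partition function, and it satisfies
\begin{align}
&\cL_m(1/2)\,\Zo=0,\qquad m\ge-1,\label{c1}\\
&L_{m,2k}\,\Zo=0,\qquad k\ge2,\ m\ge2k-1.\label{c2}
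\end{align}
Up to a factor depending only on~$\e$, it is the unique admissible solution of~\eqref{c1}.
The remaining operators act by
\beq\label{c3}
L_{m,2}\,\Zo=-\frac{m+1}4\int(u_1^m+\cdots+u_l^m)\,\Theta,\qquad m\ge1 .
\eeq
The system \eqref{c1}--\eqref{c2} is maximal: no strictly larger subspace of ${\rm Vira}_{\rm like}$
annihilates a nonzero function.
\end{theorem}

We call $\Zo$ the {\it odd partition function} of~$M$, since $\nu=1/2$ is the twist that gives Dubrovin's odd
periods~\cite{Du3}. The proof of Theorem~\ref{thm1} occupies Sections~\ref{section3} and~\ref{section4}.

The integral can be evaluated to all orders. Let the indices $I,J$ run over the $2l$ pairs $(\alpha,0)$, $(\alpha,1)$,
and let $s=(s^I)$ denote a shift of the corresponding times. Let $\beta^{IJ}(v)$ be the symmetric matrix~\eqref{beta},
which is built from $T_0$, $\Gamma_1,\Gamma_2,\Gamma_3$ and $\theta_{\alpha,1}$.

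\begin{theorem}\label{thm2}
With summation over repeated indices,
\begin{multline}\label{closed}
\Zo=e^{\F_0/\e^2}\sum_{n\ge0}\frac{\e^{2n}}{2^nn!}\,
\frac{\p^{2n}}{\p s^{I_1}\p s^{J_1}\cdots\p s^{I_n}\p s^{J_n}}
\biggl[\bigl(\tau_I\,\beta^{I_1J_1}\cdots\beta^{I_nJ_n}\bigr)\bigl(\vt(\bt+s)\bigr)\\
\times\exp\biggl(\frac1{\e^2}\sum_{k\ge3}\binom{k-1}2\frac{(s\cdot\p_{\bt})^k\F_0(\bt)}{k!}\biggr)\biggr]_{s=0}.
\end{multline}
The genus one part of $\log\Zo$ is $\log\tau_I(\vt)$. For $g\ge2$ the genus~$g$ part is a differential polynomial
in~$\vt$, homogeneous of degree $2g-2$ in the $x$-derivatives.
\end{theorem}

Thus $\Zo$ is a tau-function of a hierarchy obtained from the {\it undeformed} Principal Hierarchy by a normal Miura
transformation, in the sense of~\cite{DLYZ}. This should be compared with the theorem of Liu, Wang and
Zhang~\cite{LWZ} that the usual Virasoro symmetries can be linearized exactly when all central invariants
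equal~$1/24$. By Theorems \ref{thm1} and~\ref{thm2}, linear Virasoro constraints also occur when all central
invariants vanish, and there they are given by the second Virasoro algebra.

\begin{remark}
The construction uses the quantization operators of Givental~\cite{Gi}. Informally, it replaces each
Witten--Kontsevich factor in his formula by its genus zero part. For $l=1$ the operators $\cL_m(1/2)$, $m\ge0$,
act on $\varphi(\lambda)=\sum q_k\lambda^k/k!$ as on a half-density; deformations of this kind of the
Lie algebra of vector fields inside pseudodifferential symbols were studied by Ovsienko and Roger~\cite{OR}.
The form $\Theta$ is modelled on the one-form $\delta(\varphi)\,d\varphi$, the fermionic field of weight one in
the bosonization of superconformal ghosts by Friedan, Martinec and Shenker~\cite{FMS}.
This bears on the question about a Bose--Fermi correspondence in \cite[Remark~1]{LYZZ},
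although we do not construct a superconformal algebra. We also make no claim about the convergence of the integral.
\end{remark}

The other results do not need semisimplicity. The first one removes the error term from~\eqref{genus0} for $k\ge2$.

\begin{proposition}\label{prop1}
For an arbitrary calibrated Frobenius manifold, $L_{m,2k}\,e^{\F_0/\e^2}=0$ for all $k\ge2$ and $m\ge2k-1$.
\end{proposition}

The function $\Zo$ is not the partition function of Gromov--Witten theory. For the latter, each Virasoro-like
constraint survives up to a definite genus.

\begin{theorem}\label{thm3}
Let $Z$ be the Gromov--Witten partition function of a smooth projective variety without odd cohomology,
with $\mu$ given by the Hodge grading. If $L_1Z=0$, then
\beq\label{lowgenus}
Z^{-1}L_{m,2k}\,Z={\rm O}(\e^{2k-2}),\qquad k\ge1,\ m\ge2k-1 .
\eeq
That is, the $L_{m,2k}$-constraint holds in all genera $g<k$. For the point it fails in genus~$k$, for every~$m$.
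\end{theorem}

The hypothesis $L_1Z=0$ is part of the Virasoro conjecture~\cite{EHX}. It holds when the quantum cohomology is
semisimple \cite{Gi,Te}, and a proof for all smooth projective varieties is presented in the recent preprint~\cite{Vi}.

Our last result goes in the direction opposite to~\eqref{genus0}. At a semisimple point, the genus zero ancestor
potential satisfies a complete system of quadratic equations, of the type that underlies topological recursion
\cite{ABCO,DOSS,KS}. Conversely, such a system forces a Frobenius structure. Below $a,b,c$ denote pairs $(\alpha,k)$,
and subscripts on~$F$ denote derivatives.

\begin{theorem}\label{thm4}
Let $F(\bt)$ be a formal power series all of whose monomials $t^{\alpha_1,k_1}\cdots t^{\alpha_n,k_n}$ satisfy
$k_1+\cdots+k_n\le n-3$. Suppose that, for a nondegenerate symmetric matrix~$\eta$,
\beq\label{string}
F_{(1,0)}=\sum_{k\ge0}t^{\alpha,k+1}F_{(\alpha,k)}+\frac12\eta_{\alpha\beta}t^{\alpha,0}t^{\beta,0},
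\eeq
and that for every $a$ there are constants $A_{bc}$, $B_b^c$, $C^{bc}$, depending on~$a$, with
\beq\label{quad}
F_a=\frac12\sum_{b,c}A_{bc}\,t^bt^c+\sum_{b,c}B_b^c\,t^bF_c+\frac12\sum_{b,c}C^{bc}F_bF_c .
\eeq
Then $F$ satisfies the genus zero topological recursion relations, and its restriction to the variables
$t^{\alpha,0}$ satisfies the WDVV equations.
\end{theorem}

No commutation relations between the equations \eqref{quad} are assumed.

\medskip

\noindent{\bf Organization of the paper.}
In Section~\ref{section2} we express the Virasoro-like operators of~$M$ through those of a point, and we prove
Proposition~\ref{prop1}. Section~\ref{section3} defines the integral and derives its constraints.
In Section~\ref{section4} we prove Theorem~\ref{thm2} and finish the proof of Theorem~\ref{thm1}.
Theorems \ref{thm3} and~\ref{thm4} are proved in Sections \ref{section5} and~\ref{section6}.

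\section{The Virasoro-like operators in canonical coordinates}\label{section2}

\subsection{Review on Frobenius manifolds}
The facts in this subsection can be found in \cite{Du1,Du2,DZ2,Gi}. Let $C_\alpha$ and $\cU$ be the operators of
multiplication by $\p/\p v^\alpha$ and by the Euler field, and let $*$ denote the adjoint with respect to~$\eta$.
The matrix $\Phi(\zeta)=\sum_k\Phi_k\zeta^k$ with columns $\sum_k\nabla\theta_{\alpha,k}\zeta^k$ satisfies $\Phi_0=1$ and
\begin{gather}
\p_\alpha\Phi=\zeta C_\alpha\Phi,\qquad \Phi^*(-\zeta)\Phi(\zeta)=1,\notag\\
\zeta\p_\zeta\Phi=(\zeta\,\cU+\mu)\Phi-\Phi\Bigl(\mu+\sum_sR_s\zeta^s\Bigr).\label{Phi}
\end{gather}
Put $S(z)=\Phi(1/z)$ and $q(z)=\sum q_kz^k$. Then $Q(z)=\sum Q_kz^k$ equals $[Sq]_+$, where $[\ ]_+$ and $[\ ]_-$ denote the
parts with nonnegative and with negative powers of~$z$. Equation~\eqref{Phi} says that
\beq\label{Sconj}
S\Lambda S^{-1}=\Lambda_v:=z\Bigl(z\p_z+\mu+\frac12\Bigr)+\cU .
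\eeq
We have $W_v(q)=\sum\eta(q_a,W_{ab}q_b)$, where
$\sum W_{ab}\zeta^a\xi^b=(\Phi^*(\zeta)\Phi(\xi)-1)/(\zeta+\xi)$. At fixed~$q$,
\beq\label{dWQ}
\p_\alpha W_v(q)=\eta(C_\alpha Q_0,Q_0),\qquad \p_\alpha Q_k=C_\alpha Q_{k+1}.
\eeq
At $v=\vt(\bt)$, the function $\frac12W_v(q)$ and its first and second derivatives in~$q$, taken at fixed~$v$,
agree with $\F_0$ and its first and second derivatives. Throughout, only finitely many times are nonzero, their number
being arbitrary, and the times $t^{\alpha,k}$ with $k>0$ are small.

In the semisimple case put $u={\rm diag}(u_1,\dots,u_l)=T_0^{-1}\cU T_0$, $\cV=T_0^{-1}\mu T_0$ and $\p_i=\p/\p u_i$.
The series $\Gamma(z)$ is the unique solution of
\[
(z^2\p_z+z\cV+u)\,\Gamma=\Gamma u,\qquad\Gamma(0)=1 .
\]
It satisfies $\Gamma^T(-z)\Gamma(z)=1$. For $T(z)=T_0\Gamma(z)$ we have
\beq\label{Tconj}
T^{-1}\Lambda_vT=z\Bigl(z\p_z+\frac12\Bigr)+u,\qquad \p_iT=z^{-1}(C_iT-TE_i),
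\eeq
where $C_i$ is multiplication by $\p_i$ and $E_i$ is the $i$th diagonal matrix unit. The isomonodromic
tau-function is defined by
\beq\label{tau}
\p_i\log\tau_I=\frac12\sum_{j\ne i}\frac{\cV_{ij}^2}{u_i-u_j}=\frac12(\Gamma_1)_{ii}.
\eeq

\subsection{Reduction to the one-dimensional case}
Let us first compare \eqref{Lnu} with the original definition.

\begin{lemma}\label{lem-form}
The operators \eqref{Lnu} coincide with the operators $L_m(\nu)$ of \cite{DZ2,LYZZ}.
\end{lemma}
\begin{proof}
Apart from the constant term, the latter are $\frac12\sum_{p+p'+r=m}:a_pN^p_{p'}(r,\nu)\,a^{p'}:$ with
$p,p'\in\ZZ+\frac12$. Here $a^{-k-1/2}=(-1)^k\ff_k/\e$ for $k\in\ZZ$, where $\ff_k$ is the coefficient of $z^k$ in~$\ff$,
and $a_p$ is $a^p$ with the index lowered. The matrix $N^p_{p'}$ is given in \cite[Section~2]{LYZZ} in terms of
Gamma functions. For $p'=-k-1/2$, Euler's reflection formula turns it into
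\[
(-1)^k\sum_{n\ge0}\frac{(R^n)_r}{n!}\,P^{(n)}(\mu+\nu+k),\qquad P(X)=\prod_{j=0}^m\Bigl(X+\frac12+j\Bigr),
\]
where $(R^n)_r$ is the coefficient of $z^{-r}$ in $(\sum R_sz^{-s})^n$.
On the other hand, $A_m(\nu)=z^mP(z\p_z+\mu+\nu+\sum R_sz^{-s})$, and $\sum R_sz^{-s}$ commutes with $z\p_z+\mu$
because $[\mu,R_s]=sR_s$. The lemma follows from Taylor's formula.
\end{proof}

We will use the following two relations from \cite[Sections 3 and 5]{LYZZ}:
\begin{align}
&[\cL_{m+1}(\nu),L_{-1}]=(m+2)\,\cL_m(\nu),\qquad m\ge-1,\label{down}\\
&[L_{m,2k},L_1]\in\frac{(m+2k-1)(m-2k+2)}{m+2}\,L_{m+1,2k}+\sum_{h>k}\CC\,L_{m+1,2h}.\label{up}
\end{align}

Introduce variables $y_k\in\CC^l$, $k\ge0$, with the Euclidean metric, and put $y(z)=\sum y_kz^k$.
Let $\mathcal E$ be the space of functions $e^{p\cdot y_0/\e^2}\times(\text{a polynomial in }p\text{ and the }y_k^i)$.
For fixed $v$ define
\[
(\cS h)(q)=e^{W_v(q)/2\e^2}\,h(Q),\qquad
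(\cT g)(Q)=\bigl(e^{\e^2\Delta}g\bigr)\big|_{y(z)=T(z)^{-1}Q(z)},\quad g\in\mathcal E,
\]
where
\[
\Delta=\frac12\sum_{a,b,i,j}B_{ab}^{ij}\frac{\p^2}{\p y_a^i\p y_b^j},\qquad
\sum_{a,b}B_{ab}z^aw^b=\frac{1-\Gamma(z)^{-1}\Gamma(-w)}{z+w}.
\]
In particular
\beq\label{B}
B_{00}=\Gamma_1,\qquad B_{10}=B_{01}^T=-\Gamma_2^T,\qquad B_{11}=\Gamma_2^T\Gamma_1-\Gamma_3^T .
\eeq
These are Givental's quantizations of $S^{-1}$ and of~$T$ \cite[Sections 5 and 7]{Gi}. Their basic property is
\beq\label{linear}
S(z)\ff(z)\circ\cS=\cS\circ\ff(z),\qquad \ff(z)\circ\cT=\cT\circ T(z)\ff(z),
\eeq
where each $\ff$ is written in the variables of the function on which it acts. It can be checked directly, using the
identities
\[
\sum_{a,b}(-z)^{-a-1}W_{ab}q_b=-S^{-1}[Sq]_-,\qquad \sum_aB_{ab}z^a=-T^{-1}\bigl[(-z)^{-b-1}T\bigr]_+ .
\]
By \eqref{linear}, for the operators $A$ considered below,
\beq\label{quadr}
\widehat A\,\cS=\cS\bigl(\widehat{SAS^{-1}}+\text{scalar}\bigr),\qquad
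\widehat A\,\cT=\cT\bigl(\widehat{T^{-1}AT}+\text{scalar}\bigr).
\eeq
The scalars come from normal ordering and depend only on $A$ and~$v$. They drop out of commutators, so by \eqref{down}
we never need to compute them. Note that $\cS$ is defined for every Frobenius manifold.

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $k\ge2$, and let $X$ be the quantization of the coefficient of $\nu^{2k}$ in $z^{-1}(\Lambda_v+\nu z)^{m+2}$.
By \eqref{Sconj}, \eqref{down} and \eqref{quadr},
\[
(m+2)L_{m,2k}\,\cS=\cS\,[X,L_{-1}].
\]
That coefficient raises the powers of $z$ by at least $2k-1\ge3$. Hence every term of $X$ contains a derivative in
some $Q_a$ with $a\ge1$. So $X$ annihilates both $1$ and $L_{-1}1=\eta(Q_0,Q_0)/2\e^2$, and we get
$L_{m,2k}\,e^{W_v(q)/2\e^2}=0$ for every~$v$. At a given~$\bt$ this equation involves only the first and second
derivatives of $\frac12W_v(q)$. Taking $v=\vt(\bt)$ proves the proposition.
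\end{proof}

From now until the end of Section~\ref{section4}, $M$ is semisimple. Put $\cK=\tau_I\,\cS\,\cT$. A superscript $(i)$
denotes an operator of the one-dimensional Frobenius manifold ($l=1$, $\mu=R=0$), with $q_k$ replaced by~$y_k^i$.

\begin{proposition}\label{prop-K}
On the space $\mathcal E$ we have
\begin{align}
\p_i\cK&=\cK\,L_{-1}^{(i)},\label{K1}\\
\cL_m(\nu)\,\cK&=\cK\sum_{i=1}^l\sum_{n=-1}^m\binom{m+1}{n+1}u_i^{m-n}\,\cL^{(i)}_n(\nu),\qquad m\ge-1.\label{K2}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{dWQ}, $\p_i\cS=\cS\,\widehat{C_i/z}$. The operator $Y=\cT^{-1}\p_i\cT$ is quadratic, and differentiating
\eqref{linear} gives $[Y,\ff]=-T^{-1}(\p_iT)\ff$. Since $[\widehat A,\ff]=A\ff$ for an infinitesimally symplectic~$A$,
the operator $Y$ is the quantization of $-T^{-1}\p_iT$, up to a scalar. Now \eqref{quadr} and \eqref{Tconj} give
\[
\p_i(\cS\cT)=\cS\cT\bigl(L_{-1}^{(i)}+c_i(v)\bigr).
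\]
Apply both sides to the function~$1$ and set $q=0$. We get $0=\frac12(\Gamma_1)_{ii}+c_i$, so \eqref{K1} follows
from~\eqref{tau}.

By \eqref{Sconj}, \eqref{Tconj}, \eqref{quadr} and the binomial formula, \eqref{K2} holds for every $m$ up to a scalar
added to the operator on the right of~$\cK$. Take the commutator of these relations for the indices $m+1$ and~$-1$,
and use \eqref{down} on both sides. The scalars cancel, and we obtain
\[
(m+2)\,\cL_m(\nu)\,\cK=\cK\sum_i\sum_{n=-1}^{m}\binom{m+2}{n+2}(n+2)\,u_i^{m-n}\cL_n^{(i)}(\nu).
\]
This is \eqref{K2}.
\end{proof}

\section{The odd partition function}\label{section3}
In this section we define $\Zo$ and prove \eqref{c1}--\eqref{c3}.

\subsection{The formal integral}
Fix $\bt$. By \eqref{dWQ}, at $v=\vt(\bt)$ we have
\beq\label{jac}
y_0=0,\qquad \p_iy_0^j=\delta_i^j\,y_1^i .
\eeq
When $t^{\alpha,k}=0$ for all $k>0$, we have $y_1=-T_0^{-1}e$ there, and all components of this vector are nonzero.
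So $y_0$ is a system of local coordinates on $M$ centered at $\vt(\bt)$. For a holomorphic function~$b$ and a
multi-index~$\kappa$, put
\beq\label{basic}
\int b(y_0)\,p^\kappa\,e^{p\cdot y_0/\e^2}\,dy_0\,dp:=\bigl((-\e^2\p_{y_0})^\kappa b\bigr)(0).
\eeq
This is the Fourier inversion formula with the factor $(2\pi\sqrt{-1}\,\e^2)^l$ omitted.

Consider now a form $a\,e^{\Psi/\e^2}du\,dp$, where $a$ is a polynomial in $p$ and $\e^{\pm2}$ with coefficients
holomorphic in $v$ and~$\bt$. Write
\beq\label{expand}
e^{\Psi/\e^2}=e^{\F_0/\e^2}\,e^{p\cdot y_0/\e^2}\sum_{r,n\ge0}\frac1{r!\,n!}
\Bigl(\frac{W_v(q)-2\F_0}{2\e^2}\Bigr)^r\Bigl(\frac{p\cdot\Gamma_1p}{2\e^2}\Bigr)^n,
\eeq
and define the integral of the form by applying \eqref{basic} term by term.

\begin{lemma}\label{lem-int}
The integral is $e^{\F_0/\e^2}$ times a well-defined Laurent series in~$\e^2$. It commutes with the derivatives in the
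times, and it vanishes on $\p_i(ae^{\Psi/\e^2})\,du\,dp$ and on $\p_{p_i}(ae^{\Psi/\e^2})\,du\,dp$.
\end{lemma}
\begin{proof}
By \eqref{dWQ}, $W_v(q)-2\F_0$ vanishes to third order at $\vt(\bt)$. So a term with indices $r,n$ and total degree
$j\ge2n$ in~$p$ contributes only if $j\ge3r$. Apart from the bounded power of~$\e$ in~$a$, it carries
$\e^{2j-2n-2r}$, and $2j-2n-2r\ge j/3$. Thus each power of $\e$ receives finitely many contributions.

It remains to check the other statements for~\eqref{basic}. By the Leibniz rule, this functional vanishes on derivatives in $p_i$ and
in~$y_0^i$, and therefore on divergences in any coordinates on~$M$. It commutes with derivatives in
a parameter taken at fixed~$y_0$. The derivative of a form of top degree at fixed~$u$ differs from its derivative at
fixed~$y_0$ by a Lie derivative, which is a divergence.
\end{proof}

\subsection{The constraints}
Let
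\[
g=e^{p\cdot y_0/\e^2}\,y_1^1\cdots y_1^l\in\mathcal E .
\]
By \eqref{B},
\[
e^{\e^2\Delta}g=e^{(p\cdot y_0+\frac12p\cdot\Gamma_1p)/\e^2}\,H(y_1-\Gamma_2^Tp),
\]
and hence $\Theta=\cK g\;du\,dp$. Write $\equiv$ for equality modulo $\sum_i\p_{p_i}\mathcal E$. Since $\cK$ commutes with
$\p_{p_i}$, such terms do not contribute to the integral.

\begin{lemma}\label{lem-g}
Fix $i$, and put $h_i=\e^2\p^2g/\p y_0^i\p y_1^i$. Then $\cL_n^{(i)}(\nu)g=0$ for $n\ge3$ and all~$\nu$, and
\begin{gather}
\cL_0^{(i)}(1/2)\,g\equiv g,\qquad \cL_1^{(i)}(1/2)\,g\equiv0,\qquad \cL_2^{(i)}(1/2)\,g=0,\label{g1}\\
L_{1,2}^{(i)}\,g\equiv-\frac12L_{-1}^{(i)}h_i,\qquad L_{2,2}^{(i)}\,g=-\frac32h_i .\label{g2}
\end{gather}
\end{lemma}
\begin{proof}
We omit the index $i$, and in this proof we write $D_k=\p/\p y_k$. For $n\ge1$ the operator $\cL_n(\nu)$ is a combination of the
$y_kD_{k+n}$ and of the $D_aD_b$ with $a+b=n-1$. For $n\ge3$ all of these annihilate~$g$, because $D_1^2g=0$ and $D_kg=0$ for
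$k\ge2$.

For $n\ge0$, the operator $\frac12(A_n(1/2)+A_n(-1/2))$ maps $z^k$ to
\beq\label{half}
\Bigl(k+\frac{n+1}2\Bigr)(k+1)\cdots(k+n)\,z^{k+n}.
\eeq
This vanishes for $-n\le k\le-1$, so $\cL_n(1/2)$ has no second order terms. The constant term of $\cL_0(1/2)$ is
$\frac1{16}-\frac1{16}=0$. Hence
\[
\cL_n(1/2)=\sum_{k\ge0}\Bigl(k+\frac{n+1}2\Bigr)\frac{(k+n)!}{k!}\,y_kD_{k+n},\qquad n\ge0 .
\]
In particular $\cL_2(1/2)g=0$, and
\[
\cL_0(1/2)g=\frac12p\,\p_pg+\frac32g=g+\frac12\p_p(pg),\qquad \cL_1(1/2)g=y_0D_1g=\e^2\p_pD_1g .
\]
This proves \eqref{g1}. Next,
\begin{gather*}
L_{-1}=\sum_ky_{k+1}D_k+\frac{y_0^2}{2\e^2},\qquad L_{1,2}=\sum_ky_kD_{k+1}-\frac{\e^2}2D_0^2,\\
L_{2,2}=3\sum_k\Bigl(k+\frac32\Bigr)y_kD_{k+2}-\frac{3\e^2}2D_0D_1 .
\end{gather*}
So $L_{2,2}g=-\frac32h$ and $L_{1,2}g\equiv-\frac{\e^2}2D_0^2g$. Finally $h=pD_1g$, and
\[
L_{-1}h=\e^2D_0^2g+\frac{\e^2}2\,p\,\p_p^2D_1g\equiv\e^2D_0^2g,
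\]
because $p\,\p_p^2=\p_p\circ(p\,\p_p-1)$. This proves \eqref{g2}.
\end{proof}

\begin{proposition}\label{prop-c}
The series $\Zo=\int\Theta$ satisfies \eqref{c1}, \eqref{c2} and \eqref{c3}.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop-K} and Lemma~\ref{lem-g}, modulo derivatives in~$p$ we have
\[
\cL_m(1/2)\,\cK g\equiv\sum_i\bigl(u_i^{m+1}\p_i+(m+1)u_i^m\bigr)\cK g=\sum_i\p_i\bigl(u_i^{m+1}\cK g\bigr).
\]
So \eqref{c1} follows from Lemma~\ref{lem-int}.

For $k\ge2$, the coefficient of $\nu^{2k}$ in \eqref{K2} involves only terms with $n\ge3$. Hence $L_{m,2k}\cK g=0$,
which gives~\eqref{c2}.

For $m\ge1$, the coefficient of $\nu^2$ in \eqref{K2} and \eqref{g2} give
\begin{align*}
L_{m,2}\,\cK g&\equiv\sum_i\biggl(-\frac{m+1}4u_i^m\,\cK g-\frac12\binom{m+1}2u_i^{m-1}\p_i\cK h_i
-\frac32\binom{m+1}3u_i^{m-2}\,\cK h_i\biggr)\\
&=-\frac{m+1}4\sum_iu_i^m\,\cK g-\frac12\binom{m+1}2\sum_i\p_i\bigl(u_i^{m-1}\cK h_i\bigr).
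\end{align*}
Integrating, we obtain \eqref{c3}.
\end{proof}

\section{The closed formula and uniqueness}\label{section4}
At fixed~$v$, a shift $s=(s_0,s_1)$ of $(q_0,q_1)$ changes $(y_0,y_1)$ by $Ns$, where
\[
N=\begin{pmatrix}1&0\\-\Gamma_1&1\end{pmatrix}
\begin{pmatrix}T_0^{-1}&T_0^{-1}\Phi_1\\0&T_0^{-1}\end{pmatrix}.
\]
With the matrices \eqref{B}, define
\beq\label{beta}
\beta=N^{-1}\begin{pmatrix}B_{00}&B_{01}\\B_{10}&B_{11}\end{pmatrix}(N^{-1})^T .
\eeq

\begin{proof}[Proof of Theorem~\ref{thm2}]
The argument is a version of the Lagrange--Good inversion formula~\cite{Go}. Write $y(v,q)$ for $T^{-1}[Sq]_+$.
Since $g$ depends only on $y_0$ and~$y_1$,
\beq\label{Kg}
\cK g=\tau_I\,e^{W_v(q)/2\e^2}\,
\exp\Bigl(\frac{\e^2}2\beta^{IJ}(v)\frac{\p^2}{\p s^I\p s^J}\Bigr)\,g\bigl(y(v,q+s)\bigr)\Big|_{s=0}.
\eeq
By \eqref{jac} and \eqref{basic}, applied at the point $\bt+s$, every holomorphic function $b$ on~$M$ satisfies
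\beq\label{delta}
\int b(v)\,g\bigl(y(v,q+s)\bigr)\,du\,dp=b\bigl(\vt(\bt+s)\bigr).
\eeq
Take the factor $e^{\F_0(\bt)/\e^2}$ out of \eqref{Kg} and expand both exponentials. This is a rearrangement
of~\eqref{expand} with finitely many contributions to each power of~$\e$, since in $\Delta^ng$ at least $n-l$ of the
factors~$\Delta$ act through~$B_{00}$. The derivatives in~$s$ commute with the integral~\eqref{basic}. So \eqref{delta} gives
\[
\Zo=\sum_{n\ge0}\frac{\e^{2n}}{2^nn!}\,\frac{\p^{2n}}{\p s^{I_1}\cdots\p s^{J_n}}
\Bigl[\tau_I\,\beta^{I_1J_1}\cdots\beta^{I_nJ_n}\,e^{W_v(q)/2\e^2}\Big|_{v=\vt(\bt+s)}\Bigr]_{s=0}.
\]
At $v=\vt(\bt+s)$, the quadratic form $\frac12W_v$ is the second order Taylor polynomial of $\F_0$ at $\bt+s$. Therefore
\[
\frac12W_v(q)=\Bigl(\F_0-(s\cdot\p_\bt)\F_0+\frac12(s\cdot\p_\bt)^2\F_0\Bigr)(\bt+s)
=\sum_{k\ge0}\frac{(k-1)(k-2)}2\,\frac{(s\cdot\p_\bt)^k\F_0(\bt)}{k!}.
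\]
This proves \eqref{closed}.

By the equations of the Principal Hierarchy, a derivative of order~$j$ in the times of a function of $\vt$ is a
differential polynomial of degree~$j$. The second derivatives of $\F_0$ are functions of~$\vt$, so its derivatives of
order $k$ have degree $k-2$. Consider a term of \eqref{closed} with $2n$ derivatives and with $r$ factors taken from the
exponent. It carries $\e^{2n-2r}$, and it is a differential polynomial of degree $2n-2r$. It vanishes unless
$3r\le2n$. Hence
\[
\Zo=e^{\F_0/\e^2}\,\tau_I(\vt)\Bigl(1+\sum_{j\ge1}\e^{2j}P_j\Bigr),
\]
where $P_j$ is a differential polynomial of degree~$2j$. Taking the logarithm proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{thm2} the series $\Zo$ is admissible, and by Proposition~\ref{prop-c} it satisfies \eqref{c1}--\eqref{c3}.

Let us prove uniqueness. Suppose that two admissible solutions of \eqref{c1} agree, up to additive constants, in genera
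less than~$g$, and let $G$ be the difference of their genus~$g$ parts. We must show that $dG=0$. Put
\[
f=q(z)+\sum_{k\ge0}(-z)^{-k-1}\eta^{-1}\frac{\p\F_0}{\p q_k},\qquad
\bar A_m=\frac12\bigl(A_m(1/2)+A_m(-1/2)\bigr).
\]
The genus $g$ part of \eqref{c1} says that $dG$ vanishes on the vectors $\delta q=[\bar A_mf]_+$, $m\ge-1$.

From here on $v=\vt(\bt)$, and a dot between tangent vectors of $M$ denotes their product.
Differentiating $Q_0=0$ in~$x$ gives $v_x=-Q_1^{-1}$, and $\p_xQ_k=v_x\cdot Q_{k+1}$ for $k\ge1$.
So $G$ is a function of $v,Q_1,\dots,Q_d$ for some~$d$. For any variation $\delta q$ put
$\sum a_kz^k=[S\,\delta q]_+$. Then, by~\eqref{dWQ},
\[
\delta v=-Q_1^{-1}\cdot a_0,\qquad\delta Q_k=a_k+\delta v\cdot Q_{k+1}.
\]
Hence $dG(\delta q)$ depends only on $T^{-1}[S\,\delta q]_+$ modulo $z^{d+1}$.

The first relation in \eqref{linear}, applied to the function~$1$, gives $Sf=Q(z)$, and this polynomial is divisible by~$z$.
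So for $\delta q=[\bar A_mf]_+$ we have $[S\,\delta q]_+=S\bar A_mS^{-1}Q(z)$. By \eqref{Sconj} and~\eqref{Tconj}, the $i$th
component of $T^{-1}[S\,\delta q]_+$ is
\beq\label{span}
\sum_{n\ge-1}\frac{\phi^{(n+1)}(u_i)}{(n+1)!}\,\bar A_n^{(i)}y^i(z),\qquad\phi(\lambda)=\lambda^{m+1}.
\eeq
Taking linear combinations, we may let $\phi$ be any polynomial. Its Taylor coefficients up to order~$d$ at the
distinct points $u_1,\dots,u_l$ can be prescribed freely. By \eqref{half} and $\bar A_{-1}=z^{-1}$, the series $\bar A_n^{(i)}y^i(z)$
begins with a nonzero multiple of $y_1^iz^{n+1}$. So the vectors \eqref{span} span $\CC^l[z]/(z^{d+1})$, and $dG=0$.

Finally, a subspace of ${\rm Vira}_{\rm like}$ that is strictly larger than the span of the operators in \eqref{c1}--\eqref{c2}
contains $L_{-1}$ and a nonzero operator $X=c+\sum_{m=1}^dc_mL_{m,2}$. Either $X$ is a nonzero constant, or we may assume that
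$c_d\ne0$. In the second case, by~\eqref{down}, commuting $X$ with $L_{-1}$ exactly $d$ times gives a nonzero constant.
In both cases only the zero function is annihilated by the subspace.
\end{proof}

\section{Virasoro-like constraints for Gromov--Witten invariants}\label{section5}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By the formula of Faber and Pandharipande~\cite{FP}, $Z^{-1}L_{2k-1,2k}Z$ is a nonzero multiple of the generating series
of connected descendant invariants with one insertion of ${\rm ch}_{2k-1}$ of the Hodge bundle. By Mumford's
relation~\cite{Mu}, this class vanishes in genus $g<k$. So \eqref{lowgenus} holds for $m=2k-1$.

Suppose that $XZ=\e^{2k-2}aZ$ for some $X\in{\rm Vira}_{\rm like}$ and some power series $a$ in~$\e^2$. Since $L_1Z=0$,
\beq\label{comm}
[X,L_1]\,Z=-\e^{2k-2}\,[L_1,a]\,Z .
\eeq
The series $Z^{-1}[L_1,a]Z$ consists of terms of the types $q\,\p a$, $\e^2\p^2a$ and $\e^2\,\p a\,\p\log Z$.
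All of them are ${\rm O}(1)$. Hence $Z^{-1}[X,L_1]Z={\rm O}(\e^{2k-2})$.

The coefficient in \eqref{up} is nonzero for $k\ge1$ and $m\ge2k-1$. So $L_{m+1,2k}$ is a linear combination of
$[L_{m,2k},L_1]$ and of the $L_{m+1,2h}$ with $h>k$. Now \eqref{lowgenus} follows by induction on~$m$ and, for each~$m$,
by descending induction on~$k$.

Suppose that $Z^{-1}L_{m,2k}Z={\rm O}(\e^{2k})$ for the point. Apply \eqref{comm} repeatedly with $L_{-1}$ in place of~$L_1$.
By~\eqref{down}, the same estimate then holds for $L_{2k-1,2k}$. In genus~$k$ the class ${\rm ch}_{2k-1}$ is a nonzero multiple of
$\lambda_k\lambda_{k-1}$. This contradicts
$\int_{\overline{\mathcal M}_{k,1}}\psi_1^{k-1}\lambda_k\lambda_{k-1}\ne0$ (see~\cite{GP}).
\end{proof}

\section{Quadratic constraints and the WDVV equations}\label{section6}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\mathfrak m^n$ be the space of formal series with no terms of degree less than~$n$. By assumption, each homogeneous
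part of~$F$ is a polynomial, and $F_{(\alpha,k)}\in\mathfrak m^{k+2}$. So all the infinite sums below converge
coefficientwise. In this proof $i,j,j'$ also denote pairs $(\alpha,k)$.

Let ${\bf F}$ be the matrix with entries $F_{ijj'}$, rows~$i$ and columns $(j,j')$. We claim that all its minors of size
$l+1$ vanish. Fix~$a$, take $C^{bc}$ symmetric, and put
\[
\xi=\frac\p{\p t^a}-\sum_{b,c}\bigl(B_b^ct^b+C^{bc}F_b\bigr)\frac\p{\p t^c},\qquad
K_i^c=B_i^c+\sum_bC^{bc}F_{bi}.
\]
Differentiating \eqref{quad} three times gives
\[
\xi(F_{ijj'})=\sum_c\bigl(K_i^cF_{cjj'}+K_j^cF_{icj'}+K_{j'}^cF_{ijc}\bigr).
\]
Thus $\xi$ acts on ${\bf F}$ by row and column operations. It therefore maps each minor of size $l+1$ to a linear
combination of such minors, with formal series as coefficients.

At $\bt=0$ only the $l$ rows $(\gamma,0)$ are nonzero, so all these minors lie in~$\mathfrak m^1$. Suppose that they all lie
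in $\mathfrak m^n$, and let $D$ be one of them. Then $\xi(D)\in\mathfrak m^n$. The coefficients of $\xi-\p/\p t^a$ vanish at
$\bt=0$, so $\p D/\p t^a\in\mathfrak m^n$. Since $a$ is arbitrary, $D\in\mathfrak m^{n+1}$. The claim follows by induction.

By \eqref{string}, the submatrix $F_{(\gamma,0)(1,0)(\beta,0)}$ equals $\eta_{\gamma\beta}$ at $\bt=0$, so it is invertible.
Hence every row of ${\bf F}$ is a combination of the rows $(\gamma,0)$. In particular, for given $\alpha$ and~$k$ there
are series $c^\gamma$ with
\beq\label{rows}
F_{(\alpha,k+1)jj'}=c^\gamma\,F_{(\gamma,0)jj'}\qquad\text{for all }j,j'.
\eeq
Let $\sigma=\p/\p t^{1,0}-\sum_nt^{\rho,n+1}\p/\p t^{\rho,n}$. Differentiating \eqref{string} twice gives
\[
\sigma\bigl(F_{(\alpha,k+1)(\beta,0)}\bigr)=F_{(\alpha,k)(\beta,0)},\qquad
\sigma\bigl(F_{(\gamma,0)(\beta,0)}\bigr)=\eta_{\gamma\beta}.
\]
Put $j=(\beta,0)$ in \eqref{rows} and contract the index $j'$ with~$\sigma$. We get
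$c^\gamma=F_{(\alpha,k)(\beta,0)}\eta^{\beta\gamma}$, so
\[
F_{(\alpha,k+1)jj'}=F_{(\alpha,k)(\beta,0)}\,\eta^{\beta\gamma}\,F_{(\gamma,0)jj'} .
\]
These are the topological recursion relations. Differentiate them in $t^i$ and antisymmetrize in $i$ and~$j$.
This shows that $F_{(\alpha,k)i(\beta,0)}\eta^{\beta\gamma}F_{(\gamma,0)jj'}$ is symmetric in $i$ and~$j$, which contains
the WDVV equations.
\end{proof}

\end{document}
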